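\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[Weak Expectations and Lattices]{Weak Expectations and the Reduced C*-algebras of Higher Rank Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ozawa asked whether the reduced C*-algebra of a group such as $SL_3(\bb Z)$ is QWEP. We prove that the answer is yes for every cocompact lattice in a semisimple group. More generally, if $\Gamma$ has subexponential decay, then $C^*_r(\Gamma)$ is weakly cp complemented in the group von Neumann algebra, and so it is QWEP exactly when $\Gamma$ is hyperlinear. No approximation property is needed. We deduce that a tempered representation of a cocompact lattice in $SL_n(\bb R)$ is disjoint from the regular representation if and only if its double commutant receives an equivariant positive unital map from the functions on the Grassmannians. We also show that $C^*_r(SL_3(\bb Z))$ is not weakly cp complemented in its von Neumann algebra. Whether that algebra is QWEP remains open.
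\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Let $\cl A \subseteq \cl B$ be unital C*-algebras with the same unit. We say that a representation $\pi$ of $\cl A$ has a {\em weak expectation from $\cl B$} if it extends to a unital completely positive (ucp) map $\cl B \to \pi(\cl A)''$. When every representation has one, or equivalently when some ucp map $\cl B \to \cl A^{**}$ fixes $\cl A$, the subalgebra is called {\em weakly cp complemented} in $\cl B$. For $\cl B = B(\cl H)$ this is Lance's weak expectation property, and the quotients of algebras with that property are called {\em QWEP}. Kirchberg \cite{Ki} showed that the Connes embedding problem amounts to asking whether all C*-algebras are QWEP. Since they are not \cite{JNVWY}, one would like to know which of the standard examples are.

Let $\Gamma$ be a countable group, with left regular representation $\lambda$. The von Neumann algebra $L(\Gamma)$ is QWEP if and only if $\Gamma$ is hyperlinear, and residually finite groups are hyperlinear \cite[Section~7]{Oz}. The reduced C*-algebra is harder. It is QWEP only when {\em every} representation of it, that is, every tempered representation of $\Gamma$, generates a QWEP von Neumann algebra.

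For free groups, Haagerup's multipliers \cite{H2} are contractions of $L(\Gamma)$ into $C^*_r(\Gamma)$ that tend to the identity on $C^*_r(\Gamma)$. They show that $C^*_r(\Gamma)$ is weakly cp complemented in $L(\Gamma)$, and hence QWEP. The same method gives weak cp complementation for all weakly amenable groups; see \cite{Pi}. After presenting the argument for free groups, Ozawa \cite[Section~4]{Oz} raised the question for other groups, naming $SL_3(\bb Z)$. Higher rank lattices are the natural test case. A lattice in a simple Lie group with finite center and real rank at least two is not weakly amenable \cite{H3}, and does not even have the approximation property of Haagerup and Kraus \cite{LdlS, HdL}. As far as we know, QWEP had not been decided for the reduced C*-algebra of any such lattice.

We settle the question for all cocompact lattices (Corollary~\ref{lattices}). In place of multipliers we use only the fact that, on words of length $n$, the operator norm exceeds the $\ell^2$-norm by at most a subexponential factor. We show that this alone forces every tempered representation to have a weak expectation from $L(\Gamma)$. For cocompact lattices the required norm estimate is due to Ramagge, Robertson and Steger \cite{RRS} and Lafforgue \cite{La} in the case of $SL_3$, and to Ma, Tiwari and Yu \cite{MTY} in general.

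We do not settle the case of $SL_3(\bb Z)$ itself. What we prove for that group is that the weak expectations from $L(\Gamma)$ can fail to exist (Corollary~\ref{SLnZ}). So neither the argument for free groups nor ours extends to it.

Section 2 proves a criterion of Haagerup in the form that we need, for one representation at a time. Section 3 contains the main theorem. In Section 4 we study the representations that are disjoint from $\lambda$, first for cocompact lattices and then for $SL_n(\bb Z)$.

All groups are countable and all representations are unital. We shall use three permanence properties from \cite{Ki} and \cite[Proposition~4.1]{Oz}: QWEP passes to quotients, to weakly cp complemented subalgebras and to double duals. We also need the following routine reduction.

\begin{prop}\label{reduce}
Let $\cl A \subseteq \cl B$ with $\cl A$ separable. If every representation of $\cl A$ on a separable Hilbert space has a weak expectation from $\cl B$, then $\cl A$ is weakly cp complemented in $\cl B$.
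\end{prop}
\begin{proof}
Choose a maximal orthogonal family $\{z_\alpha\}$ of central supports of normal states of $\cl A^{**}$. Then $\cl A^{**} = \prod_\alpha \cl A^{**} z_\alpha$. Each factor is isomorphic to the double commutant of a cyclic representation of $\cl A$, and cyclic representations act on separable spaces. The product of the corresponding weak expectations maps $\cl B$ into $\cl A^{**}$ and fixes $\cl A$.
\end{proof}

\section{Self-polar Forms and Weak Expectations}

Haagerup showed that weak expectations are detected by the tensors $\sum x_i \otimes \overline{x_i}$; an account is in \cite[Chapter~23]{Pi}. His proof rests on the self-polar forms of Connes \cite{Co} and Woronowicz \cite{Wo}. The ideas of this section are theirs. We include proofs because in Section 4 the hypothesis will hold for some representations only.

Let $\cl M$ be a von Neumann algebra in standard form \cite{H1}, with conjugation $J$ and self-dual cone $P$. Thus $J\cl M J = \cl M'$, and $xJxJ$ maps $P$ into itself for each $x \in \cl M$. Moreover, each vector fixed by $J$ is a difference of two orthogonal vectors in $P$.

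\begin{defn}
A finite tuple in a $*$-algebra is {\bf symmetric} if it has the form $(y_1, \dots, y_m, y_1^*, \dots, y_m^*)$. For a symmetric tuple $x = (x_i)$ in $\cl M$ we set
$$T_{\cl M}(x) = \sum_i x_i J x_i J.$$
\end{defn}

This operator is self-adjoint, commutes with $J$ and preserves $P$.

\begin{lemma}\label{perron}
For a symmetric tuple $x$, the norm of $T = T_{\cl M}(x)$ is the supremum of $\ip{T\zeta, \zeta}$ over the unit vectors $\zeta \in P$.
\end{lemma}
\begin{proof}
Since $T$ is self-adjoint and commutes with $J$, its norm is the supremum of $|\ip{T\zeta,\zeta}|$ over unit vectors with $J\zeta = \zeta$. Write $\zeta = \zeta_+ - \zeta_-$ with $\zeta_\pm \in P$ orthogonal. The four numbers $\ip{T\zeta_\pm, \zeta_\pm}$ and $\ip{T\zeta_\pm, \zeta_\mp}$ are non-negative. Hence $|\ip{T\zeta,\zeta}| \le \ip{T\zeta',\zeta'}$ for the unit vector $\zeta' = \zeta_+ + \zeta_-$.
\end{proof}

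Let $\varphi$ be a faithful normal state on $\cl M$. It is given by a cyclic and separating vector $\xi \in P$, with modular operator $\Delta$. The {\em self-polar form} of $\varphi$ is
$$s(x,y) = \ip{xJyJ\xi, \xi} = \ip{x\xi, Jy^*\xi} = \ip{x\xi, \Delta^{1/2} y \xi}.$$
It is an inner product on $\cl M$, and we write $\|x\|_s$ for its norm. We have $s(x,1) = \varphi(x)$ and $\|x^*\|_s = \|x\|_s \le \|x\|$.

\begin{lemma}\label{rigid}
Let $\Theta: \cl M \to \cl M$ be a linear contraction such that $s(\Theta(x), y) = s(x, \Theta(y))$ for all $x,y$. If $x$ satisfies $s(\Theta(x), x) \ge s(x,x)$, then $\Theta(x) = x$.
\end{lemma}
\begin{proof}
We may assume that $\|x\|_s = 1$. For every $k$ we have $\|\Theta^k(x)\|_s^2 = s(\Theta^{2k}(x), x) \le \|\Theta^{2k}(x)\|_s$. Therefore
$$\|\Theta(x)\|_s^{2^k} \le \|\Theta^{2^k}(x)\|_s \le \|x\|,$$
and letting $k \to \infty$ gives $\|\Theta(x)\|_s \le 1$. It follows that
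$\|\Theta(x) - x\|_s^2 \le 2 - 2s(\Theta(x),x) \le 0.$
\end{proof}

We write $\overline{\cl B}$ for the complex conjugate of the C*-algebra $\cl B$.

\begin{thm}[Haagerup's criterion]\label{criterion}
Let $\cl A \subseteq \cl B$, let $\cl A_0$ be a dense $*$-subalgebra of $\cl A$, and let $\pi$ be a representation of $\cl A$. Assume that $\cl M = \pi(\cl A)''$ has a faithful normal state $\varphi$, with vector $\xi \in P$. Suppose that for every symmetric tuple $x$ in $\cl A_0$ there is a state $f$ on $\cl B \otimes_{\max} \overline{\cl B}$ such that
\begin{equation}\label{hyp}
\ip{T_{\cl M}(\pi(x))\xi, \xi} \le f\Big(\sum_i x_i \otimes \overline{x_i}\Big).
\end{equation}
Then $\pi$ has a weak expectation from $\cl B$.
\end{thm}
\begin{proof}
For an arbitrary finite tuple $y$ in $\cl A_0$, consider the function
$$F_y(f) = \sum_i \big( \operatorname{Re} f(y_i \otimes \overline{y_i}) - \|\pi(y_i)\|_s^2 \big)$$
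on the state space of $\cl B \otimes_{\max} \overline{\cl B}$. These functions are affine and weak*-continuous, and they form a convex cone. Applying \eqref{hyp} to $(y,y^*)$ shows that each of them is non-negative somewhere. By the minimax theorem, there is one state $f$ at which all of them are non-negative. By density,
$$\|\pi(a)\|_s^2 \le \operatorname{Re} f(a \otimes \overline{a}) \qquad (a \in \cl A).$$

Let $\kappa$ be the conjugate linear $*$-automorphism with $\kappa(b \otimes \overline c) = c \otimes \overline b$. Replacing $f$ by the state $\frac12(f + \overline{f \circ \kappa})$, we may assume that the sesquilinear form $\sigma(b,c) = f(b \otimes \overline c)$ is Hermitian. The form $\sigma(a,c) - s(\pi(a),\pi(c))$ is then positive semidefinite on $\cl A$ and vanishes at $(1,1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{marginal}
\sigma(a,1) = \varphi(\pi(a)) \qquad (a \in \cl A).
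\end{equation}

The GNS construction for $f$ gives a unit vector $\eta$, a representation $L$ of $\cl B$ and a commuting conjugate linear representation $R$ of $\cl B$, such that $\sigma(b,c) = \ip{L(b)R(c)\eta,\eta}$. By \eqref{marginal}, the formulas
$$U\pi(a)\xi = L(a)\eta, \qquad VJ\pi(a)\xi = R(a)\eta \qquad (a \in \cl A)$$
define linear isometries on the standard Hilbert space of $\cl M$. Set $\theta(b) = V^*L(b)V$. Since $VJ\pi(a)J = R(a)V$ for all $a \in \cl A$, the operator $\theta(b)$ commutes with $J\pi(\cl A)J$. Thus $\theta$ is a ucp map of $\cl B$ into $\cl M$, and
\begin{equation}\label{theta}
s(\theta(b), \pi(a)) = \ip{L(b)\eta, R(a^*)\eta} = \sigma(b,a).
\end{equation}

It remains to see that $\theta$ extends $\pi$. For $a \in \cl A$ we have $\theta(a)\xi = V^*U\pi(a)\xi$. Given a contraction $x \in \cl M$, Kaplansky's theorem provides contractions $a_j \in \cl A$ with $\pi(a_j) \to x$ in the strong* topology. Any weak* cluster point $\Theta(x)$ of $\theta(a_j)$ satisfies $\Theta(x)\xi = V^*Ux\xi$. Because $\xi$ is separating, this equation defines a linear contraction $\Theta$ of $\cl M$, with $\Theta(\pi(a)) = \theta(a)$.

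The form $s(\Theta(x),y) = \ip{V^*Ux\xi, Jy^*\xi}$ is strong* continuous. By \eqref{theta} it is Hermitian on $\pi(\cl A)$, and hence on $\cl M$. Finally,
$$s(\Theta(\pi(a)), \pi(a)) = \sigma(a,a) \ge \|\pi(a)\|_s^2,$$
so Lemma~\ref{rigid} gives $\theta(a) = \pi(a)$.
\end{proof}

\section{Weak Expectations and Decay}

In this section $\cl A$ is a separable unital C*-algebra with a faithful tracial state $\tau$. We write $\|x\|_2 = \tau(x^*x)^{1/2}$, and we let $\cl N \supseteq \cl A$ be the double commutant of $\cl A$ in the GNS representation of $\tau$. This representation is the standard form of $\cl N$. For a subspace $E$ of $\cl A$, let $E^n$ be the span of the products of $n$ elements of $E$, and let
$$D(E) = \sup \{ \|x\| : x \in E,\ \|x\|_2 \le 1 \}.$$

\begin{defn}
We say that $(\cl A, \tau)$ has {\bf subexponential decay} if there is a dense unital $*$-subalgebra $\cl A_0$ such that
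$$\liminf_{n} D(E^n)^{1/n} = 1$$
for every finite dimensional subspace $E$ of $\cl A_0$ containing $1$. We say that a group $\Gamma$ has subexponential decay if this holds for $\cl A_0 = \bb C[\Gamma]$ in $C^*_r(\Gamma)$, with the canonical trace.
\end{defn}

Suppose that $\Gamma$ is finitely generated. Let $C(r)$ be the least constant such that $\|\lambda(h)\| \le C(r)\|h\|_2$ for all functions $h$ supported in the ball of radius $r$ for a word metric. Since $C$ is increasing, subexponential decay means that
\begin{equation}\label{rate}
\liminf_{r \to \infty} \frac{\log C(r)}{r} = 0.
\end{equation}
The rapid decay property is the stronger requirement that $C(r)$ grow polynomially.

The next inequality is the main point. It says that, on the operators $T(x)$, the trace representation dominates every other representation. Haagerup and Pisier took powers of these operators in order to remove the constant from a completely bounded projection \cite[Chapters~22 and 23]{Pi}. Here we have no such map, and we estimate the powers term by term.

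\begin{prop}\label{dominate}
Let $(\cl A,\tau)$ have subexponential decay, let $\pi$ be a representation of $\cl A$ and let $\cl M = \pi(\cl A)''$. Then
$$\|T_{\cl M}(\pi(x))\| \le \|T_{\cl N}(x)\|$$
for every symmetric tuple $x$ in $\cl A$.
\end{prop}
\begin{proof}
Both sides are norm continuous in $x$, so we may assume that $x$ lies in $\cl A_0$. Let $E$ be the span of $1$ and the $x_i$. For $I = (i_1, \dots, i_n)$ put $x_I = x_{i_1} \cdots x_{i_n} \in E^n$. Since $\cl M$ commutes with $J\cl M J$,
$$T_{\cl M}(\pi(x))^n = \sum_I \pi(x_I) J \pi(x_I) J.$$
The same expansion holds for $\cl N$. If $\xi_\tau$ is the trace vector, then $\ip{x_I J x_I J \xi_\tau, \xi_\tau} = \tau(x_I x_I^*) = \|x_I\|_2^2$. As $T_{\cl M}(\pi(x))$ is self-adjoint, we obtain
\begin{align*}
\|T_{\cl M}(\pi(x))\|^n &\le \sum_I \|x_I\|^2 \le D(E^n)^2 \sum_I \|x_I\|_2^2 \\
&= D(E^n)^2 \ip{T_{\cl N}(x)^n \xi_\tau, \xi_\tau} \le D(E^n)^2 \|T_{\cl N}(x)\|^n.
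\end{align*}
Now take $n$-th roots and pass to the lower limit.
\end{proof}

\begin{thm}\label{main}
If $(\cl A,\tau)$ has subexponential decay, then $\cl A$ is weakly cp complemented in $\cl N$. Consequently, $\cl A$ is QWEP if and only if $\cl N$ is QWEP.
\end{thm}
\begin{proof}
Let $\pi$ be a representation of $\cl A$ on a separable Hilbert space. Then $\cl M = \pi(\cl A)''$ has a faithful normal state, with vector $\xi \in P$. Let $x$ be a symmetric tuple in $\cl A$. The map $b \otimes \overline c \mapsto bJcJ$ is a representation of $\cl N \otimes_{\max} \overline{\cl N}$. By Lemma~\ref{perron}, some weak* limit $f$ of its vector states satisfies $f(\sum x_i \otimes \overline{x_i}) = \|T_{\cl N}(x)\|$. By Proposition~\ref{dominate}, this number is at least $\ip{T_{\cl M}(\pi(x))\xi,\xi}$. Hence Theorem~\ref{criterion} applies with $\cl B = \cl N$, and Proposition~\ref{reduce} gives the first statement.

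It follows that $\cl A$ is QWEP when $\cl N$ is. The converse holds because $\cl N$ is a quotient of $\cl A^{**}$.
\end{proof}

\begin{cor}\label{groups}
Let $\Gamma$ have subexponential decay. Then every tempered representation of $\Gamma$ has a weak expectation from $L(\Gamma)$, and $C^*_r(\Gamma)$ is QWEP if and only if $\Gamma$ is hyperlinear.
\end{cor}

By a {\em semisimple group} we mean a finite product $\prod_i \mathbf G_i(k_i)$, where each $\mathbf G_i$ is a connected semisimple algebraic group over a local field $k_i$. Ma, Tiwari and Yu \cite{MTY} prove that the decay rate of a cocompact lattice in such a group vanishes. We use their theorem only in the weak form \eqref{rate}.

\begin{cor}\label{lattices}
Let $\Gamma$ be a cocompact lattice in a semisimple group. Then $C^*_r(\Gamma)$ is weakly cp complemented in $L(\Gamma)$ and is QWEP. Hence every tempered representation of $\Gamma$ generates a QWEP von Neumann algebra.
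\end{cor}
\begin{proof}
The group $\Gamma$ is finitely generated and embeds in a finite product of linear groups. By Malcev's theorem it is residually finite, and so it is hyperlinear. Apply \eqref{rate} and Corollary~\ref{groups}.
\end{proof}

\begin{remark}
For cocompact lattices in $SL_3(\bb R)$, $SL_3(\bb C)$ and $SL_3(\bb Q_p)$ one can use the rapid decay property \cite{La, RRS} in place of \cite{MTY}. These lattices already fail the approximation property \cite{LdlS}. Corollary~\ref{groups} also shows that $C^*_r(\Gamma)$ is QWEP when $\Gamma$ is the mapping class group of a compact orientable surface. Indeed, these groups have rapid decay \cite{BM} and are residually finite \cite{Gr}.
\end{remark}

\section{Singular Representations}

We call a representation $\pi$ of $\cl A = C^*_r(\Gamma)$ {\em singular} if it is disjoint from $\lambda$. This means that $(\pi \oplus \lambda)(\cl A)'' = \pi(\cl A)'' \oplus L(\Gamma)$. For singular representations, the norm on the right of Proposition~\ref{dominate} can in effect be computed modulo the compact operators. This yields weak expectations from a second, more geometric, algebra.

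Let $n \ge 3$ and let $\Gamma$ be a discrete subgroup of $SL_n(\bb R)$. Let $Y_k$ be the Grassmannian of $k$-planes in $\bb R^n$, let $Y = Y_1 \sqcup \dots \sqcup Y_{n-1}$, and set
$$\cl B = C(Y) \rtimes_r \Gamma \supseteq \cl A.$$
The standard form of $\cl N = L(\Gamma)$ acts on $\ell^2(\Gamma)$, and $\rho(g) = J\lambda(g)J$ is the right regular representation.

The following lemma is a higher rank form of the theorem of Akemann and Ostrand \cite{AO}. The decomposition of the boundary used in its proof follows Boutonnet, Ioana and Peterson \cite{BIP}.

\begin{lemma}\label{calkin}
Let $\omega$ be a positive functional on $B(\ell^2(\Gamma))$ that vanishes on the compact operators. Then there is a positive functional $f$ on $\cl B \otimes_{\max} \overline{\cl B}$ such that $f(a \otimes \overline c) = \omega(aJcJ)$ for all $a,c \in \cl A$.
\end{lemma}
\begin{proof}
Let $s_1(g) \ge \dots \ge s_n(g)$ be the singular values of $g$. For $1 \le k \le n-1$, the bounded function $g \mapsto \wedge^k g / \|\wedge^k g\|$ extends to a continuous function $m_k$ on the Stone--\v Cech compactification $\beta\Gamma$. The two largest singular values of $\wedge^k g$ have ratio $s_k(g)/s_{k+1}(g)$. So $m_k(t)$ has rank one exactly when this ratio tends to infinity along the ultrafilter $t$. Let $\Omega_k$ be the closed set of such $t$. Since $\Gamma$ is discrete, $s_1/s_n$ tends to infinity along every free ultrafilter. Hence the sets $\Omega_k$ cover $\beta\Gamma \setminus \Gamma$.

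For $t \in \Omega_k$ the range of $m_k(t)$ is spanned by a decomposable vector, and so it determines a point $u_k(t) \in Y_k$. For $g,h \in \Gamma$, the operator $m_k(gth)$ is a positive multiple of $(\wedge^k g)\, m_k(t)\, (\wedge^k h)$. Thus $\Omega_k$ is invariant under left and right translations. Also, inversion carries $\Omega_k$ onto $\Omega_{n-k}$. Put $v_k(t) = u_{n-k}(t^{-1})$. Then $u_k, v_k : \Omega_k \to Y$ are continuous, and
\begin{equation}\label{equiv}
u_k(gth^{-1}) = g\,u_k(t), \qquad v_k(gth^{-1}) = h\,v_k(t).
\end{equation}

Let $(\varpi, \cl K, \eta)$ be the GNS triple of $\omega$. The restriction of $\varpi$ to $\ell^\infty(\Gamma) = C(\beta\Gamma)$ has a spectral measure, which vanishes on $\Gamma$. Let $p_k$ be the spectral projection of $\Omega_k \setminus \bigcup_{j<k} \Omega_j$. These projections add up to $1$ and commute with $\varpi(\lambda(\Gamma))$ and $\varpi(\rho(\Gamma))$. On $p_k\cl K$ we obtain a representation of $C(\Omega_k)$ that is covariant for both translation actions.

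The action of $\Gamma$ on the flag manifold is amenable, and therefore so are its left and right actions on $\beta\Gamma$ and on $\Omega_k$. Hence, for each of these two actions on $\Omega_k$, the full and reduced crossed products coincide \cite[Chapters~4 and 5]{BO}. By \eqref{equiv}, the maps $u_k$ and $v_k$ induce $*$-homomorphisms of $\cl B$ into these reduced crossed products. Consequently, the formulas
$$L(F\lambda(g)) = (F \circ u_k)\,\varpi(\lambda(g)), \qquad R(F\lambda(g)) = (\overline F \circ v_k)\,\varpi(\rho(g))$$
for $F \in C(Y)$ and $g \in \Gamma$ define a representation and a conjugate linear representation of $\cl B$ on $p_k \cl K$. They commute, again by \eqref{equiv}. After summing over $k$, we have $L(a) = \varpi(a)$ and $R(a) = \varpi(JaJ)$ for $a \in \cl A$. The functional $f(b \otimes \overline c) = \ip{L(b)R(c)\eta,\eta}$ is as required.
\end{proof}

\begin{thm}\label{singular}
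Let $\Gamma$ be a cocompact lattice in $SL_n(\bb R)$ and let $\pi$ be a tempered representation of $\Gamma$ on a separable Hilbert space. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is singular,
\item[(ii)] $\pi$ has a weak expectation from $C(Y) \rtimes_r \Gamma$,
\item[(iii)] there is a ucp map $\theta: C(Y) \to \pi(\Gamma)''$ such that $\theta(g \cdot F) = \pi(g)\theta(F)\pi(g)^*$ for all $g$ and $F$.
\end{itemize}
If $\pi(\Gamma)''$ is a factor, then $Y$ may be replaced in (iii) by one of the $Y_k$.
\end{thm}
\begin{proof}
Assume (i). Let $\cl M = \pi(\Gamma)''$, let $\xi \in P$ be the vector of a faithful normal state of $\cl M$, and let $x$ be a symmetric tuple in $\cl A$. By Kaplansky's theorem, there is a sequence of positive contractions $a_j \in \cl A$ such that $\pi(a_j) \to 1$ strongly and $a_j \to 0$ strongly on $\ell^2(\Gamma)$. The tuples $x^{(j)} = (a_j x_i a_j)_i$ are symmetric, and
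$$T_{\cl N}(x^{(j)}) = c_j T_{\cl N}(x) c_j, \qquad \text{where } c_j = a_j J a_j J.$$
By Proposition~\ref{dominate} and Lemma~\ref{perron}, there are unit vectors $\zeta_j \in \ell^2(\Gamma)$ with
$$\ip{T_{\cl M}(\pi(x^{(j)}))\xi,\xi} \le \ip{T_{\cl N}(x) c_j\zeta_j, c_j\zeta_j} + 1/j.$$
The left side converges to $\ip{T_{\cl M}(\pi(x))\xi,\xi}$. The $c_j$ are positive contractions tending strongly to $0$, so $c_j\zeta_j \to 0$ weakly. Let $\omega$ be a weak* cluster point of the vector functionals of the $c_j\zeta_j$. Then $\omega$ vanishes on the compact operators, $\omega(1) \le 1$, and
$$\ip{T_{\cl M}(\pi(x))\xi,\xi} \le \omega(T_{\cl N}(x)).$$

Let $f$ be given by Lemma~\ref{calkin}, and let $\psi$ be any state of $\cl B$. Since $(\psi \otimes \overline\psi)(x_i \otimes \overline{x_i}) = |\psi(x_i)|^2 \ge 0$, the state $f + (1 - \omega(1))\,\psi \otimes \overline\psi$ satisfies \eqref{hyp}. Theorem~\ref{criterion} now gives (ii).

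A weak expectation is an $\cl A$-bimodule map, so (ii) implies (iii).

Suppose that (iii) holds and that $\pi$ is not singular. Then $\cl M$ and $L(\Gamma)$ have isomorphic non-zero direct summands, so $\cl M$ has a tracial state. Composing it with $\theta$ gives a $\Gamma$-invariant probability measure on $Y$. By Furstenberg's lemma and the Borel density theorem \cite[Section~3.2]{Zi}, there is no such measure. Thus (iii) implies (i).

Finally, the operators $\theta(1_{Y_k})$ are central in $\cl M$ and add up to $1$. If $\cl M$ is a factor, then one of them is a positive scalar. We restrict $\theta$ to that $C(Y_k)$ and normalize.
\end{proof}

Theorem~\ref{singular} may be compared with the noncommutative Nevo--Zimmer theorem of Boutonnet and Houdayer \cite{BH}. Their theorem gives a stronger conclusion, a normal equivariant embedding of the bounded functions on a flag manifold, but it starts from a normal stationary state. We assume no such state.

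We now turn to groups for which weak expectations from $L(\Gamma)$ fail to exist. The obstruction is a single singular representation. The second half of the proof is the usual argument that a spectral gap makes the invariant mean unique, as in Rosenblatt \cite{Ro}.

\begin{thm}\label{failure}
Let $\Gamma$ be a group, let $H \ne \{e\}$ be an amenable subgroup, and let $\Lambda$ be a non-amenable subgroup that normalizes $H$. Suppose that every $h \in H \setminus \{e\}$ has amenable centralizer in $\Lambda$. Then the representation $\pi$ of $C^*_r(\Gamma)$ on $\ell^2(\Gamma/H)$ has no weak expectation from $L(\Gamma)$.
\end{thm}
\begin{proof}
The representation is tempered because $H$ is amenable. Suppose that $\theta$ is a weak expectation, and define a state on $L(H)$ by $\omega(x) = \ip{\theta(x)\delta_H,\delta_H}$. Then $\omega(\lambda(h)) = 1$ for all $h \in H$, so $\omega \ne \tau$.

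For $g \in \Lambda$, the formula $w_g\delta_{tH} = \delta_{tgH}$ defines a unitary in $\pi(\Gamma)'$, and $w_g\delta_H = \pi(g)\delta_H$. Since $\theta$ is a bimodule map with values in $\pi(\Gamma)''$,
$$\omega(\lambda(g)^*x\lambda(g)) = \ip{\theta(x)w_g\delta_H, w_g\delta_H} = \omega(x).$$
So $\omega$ is invariant under conjugation by $\Lambda$.

By Day's convexity argument, $\omega$ is the weak* limit of a net of normal states $\tau(d_j\,\cdot\,)$ on $L(H)$ such that $\|\lambda(g)d_j\lambda(g)^* - d_j\|_1 \to 0$ for every $g \in \Lambda$. By the Powers--St{\o}rmer inequality, the unit vectors $d_j^{1/2} \in \ell^2(H)$ are almost invariant under conjugation by $\Lambda$.

The action of $\Lambda$ on $H \setminus \{e\}$ has amenable stabilizers. Hence the representation on $\ell^2(H \setminus \{e\})$ is weakly contained in the regular representation of $\Lambda$, and it has no almost invariant vectors. It follows that the component of $d_j^{1/2}$ orthogonal to $1$ tends to $0$. Thus $\|d_j^{1/2} - 1\|_2 \to 0$ and $\omega = \tau$, a contradiction.
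\end{proof}

\begin{cor}\label{SLnZ}
Let $n \ge 3$ and let $\Gamma$ be a subgroup of finite index in $SL_n(\bb Z)$. Then $C^*_r(\Gamma)$ is not weakly cp complemented in $L(\Gamma)$. If $-1 \notin \Gamma$, then $C^*_r(\Gamma)$ is not isomorphic to the reduced C*-algebra of any group with subexponential decay. In particular, it is not isomorphic to that of a cocompact lattice in a semisimple group.
\end{cor}
\begin{proof}
Embed $\bb Z^2 \rtimes SL_2(\bb Z)$ in $SL_n(\bb Z)$ in the usual way, and set $H = \Gamma \cap \bb Z^2$ and $\Lambda = \Gamma \cap SL_2(\bb Z)$. The stabilizer in $SL_2(\bb Z)$ of a non-zero vector is cyclic, so Theorem~\ref{failure} applies.

If $-1 \notin \Gamma$, then $C^*_r(\Gamma)$ has a unique tracial state \cite{BCH}. An isomorphism onto $C^*_r(\Gamma')$ therefore preserves the canonical traces, and it extends to an isomorphism of $L(\Gamma)$ onto $L(\Gamma')$. By Corollary~\ref{groups}, the group $\Gamma'$ cannot have subexponential decay.
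\end{proof}

Thus the existence of weak expectations from $L(\Gamma)$ distinguishes between lattices in the same Lie group. We end with the part of Ozawa's question that remains, together with a related question.

\begin{prob}
Is $C^*_r(SL_3(\bb Z))$ QWEP? Does Theorem~\ref{singular} hold for $SL_3(\bb Z)$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AO} C. A. Akemann and P. A. Ostrand, {\em On a tensor product C*-algebra associated with the free group on two generators,} J. Math. Soc. Japan {\bf 27}(1975), 589--599.

\bibitem{BM} J. A. Behrstock and Y. N. Minsky, {\em Centroids and the rapid decay property in mapping class groups,} J. London Math. Soc. (2) {\bf 84}(2011), 765--784.

\bibitem{BCH} M. Bekka, M. Cowling and P. de la Harpe, {\em Some groups whose reduced C*-algebra is simple,} Publ. Math. IH\'ES {\bf 80}(1994), 117--134.

\bibitem{BH} R. Boutonnet and C. Houdayer, {\em Stationary characters on lattices of semisimple Lie groups,} Publ. Math. IH\'ES {\bf 133}(2021), 1--46.

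\bibitem{BIP} R. Boutonnet, A. Ioana and J. Peterson, {\em Properly proximal groups and their von Neumann algebras,} Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 54}(2021), 445--482.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em C*-algebras and Finite-Dimensional Approximations,} Graduate Studies in Mathematics, vol. 88, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Co} A. Connes, {\em Caract\'erisation des espaces vectoriels ordonn\'es sous-jacents aux alg\`ebres de von Neumann,} Ann. Inst. Fourier {\bf 24}(1974), 121--155.

\bibitem{Gr} E. K. Grossman, {\em On the residual finiteness of certain mapping class groups,} J. London Math. Soc. (2) {\bf 9}(1974), 160--164.

\bibitem{H1} U. Haagerup, {\em The standard form of von Neumann algebras,} Math. Scand. {\bf 37}(1975), 271--283.

\bibitem{H2} U. Haagerup, {\em An example of a non nuclear C*-algebra which has the metric approximation property,} Invent. Math. {\bf 50}(1979), 279--293.

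\bibitem{H3} U. Haagerup, {\em Group C*-algebras without the completely bounded approximation property,} J. Lie Theory {\bf 26}(2016), 861--887.

\bibitem{HdL} U. Haagerup and T. de Laat, {\em Simple Lie groups without the approximation property,} Duke Math. J. {\bf 162}(2013), 925--964.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, {\em MIP*=RE,} arXiv:2001.04383.

\bibitem{Ki} E. Kirchberg, {\em On non-semisplit extensions, tensor products and exactness of group C*-algebras,} Invent. Math. {\bf 112}(1993), 449--489.

\bibitem{La} V. Lafforgue, {\em A proof of property (RD) for cocompact lattices of $SL(3,\bb R)$ and $SL(3,\bb C)$,} J. Lie Theory {\bf 10}(2000), 255--267.

\bibitem{LdlS} V. Lafforgue and M. de la Salle, {\em Noncommutative $L^p$-spaces without the completely bounded approximation property,} Duke Math. J. {\bf 160}(2011), 71--116.

\bibitem{MTY} Q. Ma, S. Tiwari and G. Yu, {\em Decay rate and the Baum--Connes conjecture for high rank cocompact lattices,} arXiv:2612.24252.

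\bibitem{Oz} N. Ozawa, {\em About the QWEP conjecture,} Internat. J. Math. {\bf 15}(2004), 501--530.

\bibitem{Pi} G. Pisier, {\em Tensor Products of C*-algebras and Operator Spaces: The Connes--Kirchberg Problem,} Cambridge University Press, Cambridge, 2020.

\bibitem{RRS} J. Ramagge, G. Robertson and T. Steger, {\em A Haagerup inequality for $\widetilde A_1 \times \widetilde A_1$ and $\widetilde A_2$ buildings,} Geom. Funct. Anal. {\bf 8}(1998), 702--731.

\bibitem{Ro} J. Rosenblatt, {\em Uniqueness of invariant means for measure-preserving transformations,} Trans. Amer. Math. Soc. {\bf 265}(1981), 623--636.

\bibitem{Wo} S. L. Woronowicz, {\em Selfpolar forms and their applications to the C*-algebra theory,} Rep. Math. Phys. {\bf 6}(1974), 487--495.

\bibitem{Zi} R. J. Zimmer, {\em Ergodic Theory and Semisimple Groups,} Monographs in Mathematics, vol. 81, Birkh\"auser, Basel, 1984.

\end{thebibliography}
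\end{document}
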